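# A cut and paste proof that 4–manifolds are 5–fold covers of the 4–sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Iori and Piergallini that every closed oriented PL 4–manifold is a simple 5–fold cover of $S^4$ branched over a locally flat surface. Any two nodes of a connected 5–fold covering lie in a ball whose preimage is a ball, so they disappear in a connected sum with a standard covering $S^4\to S^4$. The initial covering with nodes, previously obtained from the theory of covering moves, is also built directly, by gluing two double coverings along a slit.

**AMS Classification numbers.** Primary: 57M12. Secondary: 57N13.

**Keywords.** 4–manifolds, branched coverings, nodes, surgery, finger moves.

## 1 Introduction

Alexander [1] showed in 1920 that every closed orientable PL $m$–manifold is a branched cover of $S^m$. His coverings have unbounded degree and, in general, singular branching sets. Much of the later work aims at removing these two defects.

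A *branched covering* $p\colon M\to S^m$ of degree $d$ is a non-degenerate PL map which is an ordinary $d$–sheeted covering over the complement of a codimension two subcomplex. The points where $p$ fails to be locally injective form the *singular set* $R_p$, and $B_p=p(R_p)$ is the *branching set*. The covering is determined by $B_p$ and by the monodromy $\pi_1(S^m-B_p)\to\Sigma_d$ (see [6]). It is *simple* if the meridians of $B_p$ go to transpositions.

For surfaces two sheets suffice. In dimension 3, Hilden [9], Hirsch [13] and Montesinos [19] obtained simple 3–fold coverings branched over knots. In dimension 4 one needs at least four sheets in general, by Berstein and Edmonds [3].

Let us call a simple covering of $S^4$ *nodal* if its branching set is a locally flat surface apart from finitely many transversal double points, the *nodes*, at each of which the two meridians go to disjoint transpositions. Piergallini [22] proved that every closed connected orientable PL 4–manifold is a 4–fold nodal cover of $S^4$. His proof combines Montesinos's representation of 2–handlebodies [20] with the covering moves of [21], which in turn rest on work of Birman and Wajnryb on mapping class groups [4]. Iori and Piergallini [14] then added a fifth sheet and removed the nodes in pairs, by means of a 5–dimensional cobordism of coverings whose handles cancel both upstairs and downstairs. Extensions to bounded, open and non-orientable manifolds are given in [23] and [2].

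Here we simplify both stages. In Section 2 we keep from [14] the idea of cancelling two nodes with the help of a fifth sheet, but we do it by exchanging one ball for another. In Section 3 we construct the 4–fold covering without covering moves, from three classical facts stated there. That construction follows the pattern of 3–dimensional arguments in which a surgery is realized by adding a sheet (cf [13], [12], [10]), and one of its steps is the known equivariant surgery on an invariant circle (cf [20], [11], [14, Section 3]). No result of [14], [21] or [22] is used.

Since PL 4–manifolds and locally flat surfaces in them have essentially unique smoothings, we use transversality and tubular neighborhoods freely.

**Theorem** (Iori–Piergallini [14]). *Every closed connected orientable PL 4–manifold admits a simple 5–fold branched covering onto $S^4$ whose branching set is an embedded locally flat PL surface.*

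## 2 Cancellation of nodes

In this section we prove the theorem for any closed connected oriented $M$ which is a 4–fold nodal cover of $S^4$ with an even number of nodes.

**Cross-gluing.** We first recall the classical way of joining sheets along a slit. Let $p\colon X\to S^4$ and $q\colon Y\to S^4$ be nodal coverings. Let $V\subset X-R_p$ be a compact orientable 3–manifold with boundary, and let $g\colon V\to Y-R_q$ be an embedding with $q\circ g=p$ on $V$. We do not require $p$ to be injective on $V$. As $p$ and $q$ are local homeomorphisms off their singular sets, $g$ extends to an embedding of a neighborhood of $V$, still with $q\circ g=p$.

Slit $X$ along $V$ and $Y$ along $g(V)$, and glue each side of one slit to the opposite side of the other. Then $p$ and $q$ fit together into a branched covering $Z\to S^4$ of degree $\deg p+\deg q$. Its singular set is $R_p\sqcup R_q\sqcup\partial V$, with local degree two everywhere. So it is nodal whenever this surface is mapped to $S^4$ with only transversal double points.

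Slitting along $V$ amounts to removing the interior of a thickening $N=V\times[-1,1]$. Hence
$$Z\cong (X-\operatorname{Int}N)\cup_{g\circ r}(Y-\operatorname{Int}g(N)),\qquad r(v,t)=(v,-t).\tag{1}$$
In particular, $Z\cong X\# Y$ when $V$ is a 3–ball. Taking a small ball for $V$ and the identity of $S^4$ for $q$, we add a sheet to $p$ without changing $X$ or the nodes. Thus we have a 5–fold nodal covering $p\colon M\to S^4$ with an even number of nodes.

**A ball around two nodes.** Let $D$ and $D'$ be small balls around two nodes of $p$. Identify each with $B^2\times B^2\subset\mathbb C^2$, so that $B_p$ becomes $\{zw=0\}$. Thanks to the symmetry $(z,w)\mapsto(\bar z,w)$, both identifications can be taken orientation preserving. Let $b\in\partial D$ and $b'\in\partial D'$ correspond to $(1,1)$. Number the points over $b$ so that the two meridians in $D$ have monodromies $(1\,2)$ and $(3\,4)$. Number the points over $b'$ so that those in $D'$ have monodromies $(2\,3)$ and $(4\,5)$.

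The monodromy group of $p$ is transitive and generated by transpositions, so it is $\Sigma_5$. Moreover, $S^4-B_p$ deformation retracts to its part outside the interiors of $D$ and $D'$. This part therefore contains a path from $b$ to $b'$ whose lifts preserve the numbering. By general position we may take it to be an embedded arc meeting $D\cup D'$ only at its ends. Thicken it to a 1–handle $H$ missing $B_p$, and consider the ball $U=D\cup H\cup D'$.

Over $D$ there are three balls, made of the sheets $\{1,2\}$, $\{3,4\}$ and $\{5\}$. Over $D'$ there are three balls, made of the sheets $\{1\}$, $\{2,3\}$ and $\{4,5\}$. The five lifts of $H$ join them in a chain:
$$\{1\}\;-\;\{1,2\}\;-\;\{2,3\}\;-\;\{3,4\}\;-\;\{4,5\}\;-\;\{5\}.$$
So *$p^{-1}(U)$ is a ball.* Furthermore, $(U,U\cap B_p)$ is the oriented boundary connected sum of two standard pairs, with prescribed monodromy. So *the covering over $U$ is the same, up to equivalence, for all connected 5–fold nodal coverings and all pairs of nodes.*

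**The exchange.** Choose 3–balls $V_1,\dots,V_4\subset S^4$, pairwise disjoint except for $V_1$ and $V_3$, whose boundaries meet transversally in two points. Take five copies of $S^4$ and cross-glue the $i$–th to the $(i+1)$–th along $V_i$. Each gluing is a connected sum, so we get a 5–fold nodal covering $p_0\colon S^4\to S^4$ with exactly two nodes.

Enclose these two nodes in a ball $U_0$ as above. The closed complements of the balls $U_0$ and $p_0^{-1}(U_0)$ in $S^4$ are again balls. Hence $p_0$ restricts to a covering $B^4\to B^4$ *without nodes*, whose boundary is equivalent to the restriction of $p$ over $\partial U$.

Substitute this covering for $p^{-1}(U)\to U$. Both upstairs and downstairs a ball is replaced by a ball, so the result is again a 5–fold nodal covering $M\to S^4$. It has two nodes fewer than $p$. Repeating the operation removes all the nodes.

## 3 Construction of the 4–fold covering

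It remains to represent an arbitrary closed connected oriented 4–manifold $M$ as a 4–fold nodal cover of $S^4$ with an even number of nodes.

By a *link* we mean a finite union of disjoint 2–spheres with trivial normal bundles. *Surgery* on a link replaces the neighborhood $S^2\times B^2$ of each component by $B^3\times S^1$. An *unlink* in $S^4$ is a link isotopic to the boundary of a family of disjoint 3–balls in the equator $S^3$. An immersion of a surface is *generic* if its only multiple points are transversal double points. A *finger move* pushes a small disk of the surface along an arc until it pierces the surface at the far end, creating two double points.

We use the following facts.

**(a)** Closed simply connected oriented smooth 4–manifolds with isomorphic intersection forms become diffeomorphic after connected sum with enough copies of $S^2\times S^2$ (Wall [26]).

**(b)** The quotient of $\mathbb{CP}^2$ by complex conjugation is $S^4$ (Kuiper [17], Massey [18]).

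**(c)** Immersions $S^2\to S^4$ with the same normal Euler number are regularly homotopic (Smale [25]). Two regularly homotopic generic immersions of a closed surface become ambient isotopic after performing, on each of them, finger moves along disjoint arcs ([7, Chapter 1], [24, Section 4.1]; see also [15, Section 2.2]).

The plan is to obtain $M$ by surgery on a link in a double cover of $S^4$, and to find a second double cover in which the projection of this link lifts to an unlink. Cross-gluing the two covers then performs the surgery.

**The first double covering.** Surgery on circles generating $\pi_1(M)$ makes $M$ simply connected. Surgery on a further small circle adds a summand $S^2\times S^2$ or $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, according to the framing. For a simply connected manifold with odd intersection form the two results are diffeomorphic [8, Section 5.2]. One summand of the second kind makes the form odd and indefinite, hence diagonal. By (a), enough further summands yield a connected sum $X$ of copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$. All the circles can be taken disjoint in $M$. Reversing the surgeries, we see that $M$ is obtained by surgery on a non-empty link $S\subset X$.

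Form the connected sums equivariantly at real points. Then conjugation defines an involution $\tau$ of $X$ with a non-empty fixed surface $R$. By (b), the quotient map is a double covering $p\colon X\to S^4$ without nodes, and $R=R_p=p^{-1}(B_p)$.

A non-real line in $\mathbb{CP}^2$ meets $\mathbb{RP}^2$ transversally in one point. Therefore $R\cdot x\equiv x\cdot x \pmod 2$ on a basis of $H_2(X)$, and so for every $x$. In particular, each component of $S$, once transversal to $R$, meets it in an even number of points.

**Moving the link off the singular set.** We now modify $X$, $\tau$ and $S$ so as to make $S\cap R$ empty. We may assume that $S$ meets $R$ orthogonally for a $\tau$–invariant metric. Let $\beta\subset S$ be an arc meeting $R$ exactly at its two ends. Push it off $S$ across a thin ribbon to a parallel arc $\beta'$, keeping the ends on $R$. By general position, $\beta'\cup\tau(\beta')$ is a simple loop which misses $S$ and meets the ribbon only in $\beta'$.

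Choose a normal frame $e_1,e_2,e_3$ along $\beta'$, with $e_1$ pointing into the ribbon and $e_3$ parallel to $S$. At the ends of $\beta'$, the involution fixes $e_1,e_2$ and reverses $e_3$. Transporting the frame by $\tau$, we get a tubular neighborhood $T=S^1\times B^3$ of the loop in which
$$\tau(z,v)=(\bar z,\rho(v)).\tag{2}$$
Here $\rho$ is the reflection in the equatorial plane of $B^3$, and $\beta'$ is the upper half of $S^1\times\{0\}$.

Slide $S$ along the ribbon until it touches $T$ in a rectangle $J\times\mu\subset\partial T$, where $J=\{z\in S^1:\operatorname{Im}z\ge-\varepsilon\}$ for a small $\varepsilon>0$, and $\mu\subset S^2$ is a short meridian arc crossing the equator. The two points of $S\cap R$ at the ends of $\beta$ slide into this rectangle, and no new ones appear.

Replace $T$ by $B^2\times S^2$, and extend $\tau$ by formula (2). The quotient $T/\tau$ is a 4–ball, being a regular neighborhood of the arc $p(\beta')$. The quotient $(B^2\times S^2)/\tau$ is also a 4–ball. Indeed, if we write $B^2$ as a real interval times an imaginary one, it is an interval times a spherical shell whose inner boundary is folded onto a disk. So the new manifold is again a double cover of $S^4$ without nodes. Inside $B^2\times S^2$, its fixed surface is the real diameter times the equator.

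Add the sphere $\{-i/2\}\times S^2$ to the link. It misses the fixed surface, and surgery on it undoes the replacement. Hence surgery on the enlarged link still gives $M$.

Finally, let $c$ be the chord joining the ends of $J$, and let $\Omega\subset B^2$ be the disk bounded by $J\cup c$. The 3–ball $\Omega\times\mu$ meets the link only in $J\times\mu$. An isotopy across it replaces that rectangle by
$$(\Omega\times\partial\mu)\cup(c\times\mu).$$
This disk misses the fixed surface, since $\partial\mu$ is off the equator and $c$ is off the real axis.

We have removed two intersection points from one component. Iterating, and keeping the same notation, we may assume $S\cap R=\emptyset$.

**The second double covering.** Now $f=p|_S$ is an immersion into $S^4-B_p$ with trivial normal bundle, and a small isotopy of $S$ makes it generic. We use the following observation twice.

> $(*)$ Let $a\subset S^4-B_p$ be an arc from $f(x)$ to $f(y)$. Its lift starting at $x$ ends at $y$ or at $\tau(y)$, and pushing $a$ once across $B_p$ exchanges the two cases.

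It follows that any finger move on $f$ is induced, up to ambient isotopy, by an isotopy of $S$ in $X-R$. Indeed, by $(*)$ we can move the guiding arc, by an isotopy of $S^4$ fixing $f(S)$, so that it misses $B_p$ and its lift from $x$ ends at $\tau(y)$. Since $f(y)$ is not a double point, this lift meets $S$ only at $x$. The lifted finger therefore creates no self-intersection of $S$.

By (c), we may thus assume that $f$ is obtained from an unlink $L\subset S^4$ by finger moves along disjoint arcs. Cut across the middle of each finger with a small 3–ball that meets $f(S)$ in a single circle, lying in its interior. This circle cuts off the *tip* of the finger. Each double point of $f$ has one preimage in a tip and the other outside all tips.

Join these 3–balls into a single 3–ball $W$ by thin 3–dimensional 1–handles that avoid $f(S)$ and the regions swept by the fingers. (If there are no fingers, let $W$ be a small ball missing $f(S)$.) We take $\partial W$ transversal to $B_p$. Cross-gluing two copies of $S^4$ along $W$ gives a double covering $q\colon Y\to S^4$, with $Y\cong S^4$ and $B_q=\partial W$.

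The immersion $f$ lifts to an embedding $g\colon S\to Y-R_q$, which sends the tips to the second copy of $S^4$ and the rest of $S$ to the first. Withdrawing the fingers lifts to an isotopy of $g$, since the two branches at every double point stay in different copies. This isotopy ends at $L$ in the first copy. As $Y$ arises from that copy by a connected sum with $S^4$ away from $L$, we conclude that *$g(S)$ is an unlink in $Y$.*

**Gluing the two coverings.** Identify $Y$ with $S^4$ so that $g(S)$ bounds disjoint 3–balls $D_1,\dots,D_k$ in the equator $S^3$. Join these balls in a chain by $k-1$ disjoint arcs in $S^3$, whose ends do not lie over double points of $f$.

We adjust the arcs by an isotopy of $Y$ fixing $g(S)$, carrying $S^3$ and the $D_i$ along. By general position, $q$ embeds the arcs disjointly in $S^4-(B_p\cup B_q)$, with interiors off $f(S)$. By $(*)$, after pushing some of them across $q^{-1}(B_p)$, their images lift under $p$ to arcs with both ends on $S$.

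Let $G\subset X-R$ be the union of $S$ and these lifted arcs. Then $g$ extends to an embedding of $G$, hence of a neighborhood of $G$, into $Y-R_q$, with $q\circ g=p$. Let $V\subset X$ correspond under $g$ to a thin regular neighborhood of $g(G)$ in $S^3$. Cross-gluing $p$ and $q$ along $V$ gives a 4–fold covering $Z\to S^4$.

We check that $Z\cong M$. The reflection $r$ in (1) corresponds to the reflection of $Y$ in $S^3$, so it can be omitted. Thus $Z$ is obtained from $X$ by replacing $N\cong\natural_k(S^2\times B^2)$ with $Y-\operatorname{Int}g(N)$, glued by $g$. Since $g(G)\cup D_1\cup\dots\cup D_k$ is collapsible, this new piece consists of $k$ 3–handles with cores in the $D_i$, attached along parallel copies of the components of $S$, and one 4–handle. Surgery on $S$ replaces $N$ with $\natural_k(B^3\times S^1)$, which consists of 3–handles attached along the same spheres, and one 4–handle. Hence $Z\cong M$.

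The branching set is $B_p\cup B_q\cup p(\partial V)$. The surfaces $B_p$ and $B_q$ are embedded and transversal, and they meet in an even number of points because $H_2(S^4;\mathbb Z_2)=0$. Both are disjoint from $p(\partial V)$. The surface $\partial V$ consists of two parallel copies of $S$, with thin tubes along the arcs. So $p(\partial V)$ has four transversal double points near each double point of $f$, and no others.

Therefore $M\cong Z\to S^4$ is a 4–fold nodal covering with an even number of nodes. Together with Section 2, this proves the theorem. ∎

## 4 Final remarks

The exchange of Section 2 removes four disks from the branching surface and inserts two annuli and two spheres. The cobordism of [14] has the same effect. The gain is that the change now takes place in a ball covered by a ball, so nothing has to be computed to identify the new covering manifold. Nor do the two nodes have to be joined by an arc in the branching surface.

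A reader who prefers to start from Piergallini's theorem, as [14] does, can skip Section 3. Only the statement of that theorem is needed, because every 4–fold nodal covering has an even number of nodes. To see this, let $P\to S^4$ be the 6–fold covering given by the action of the monodromy on unordered pairs of sheets. Its non-trivial local models are $(z^2,w)$ and, over a node, $(z^2,w^2)$, so $P$ is a closed manifold. Passing to the complementary pair defines an involution of $P$. It has one fixed point over each node, where it reads $(z,w)\mapsto(-z,-w)$, and no others. Removing invariant balls around these points and taking the quotient, we get a compact manifold with one boundary component $\mathbb{RP}^3$ for each node. The cube of the mod 2 class of the double covering is non-zero on each of these components and zero on their sum, so their number is even (cf [5]).

The proof also shows where the fifth sheet is used. In degree $d$, the preimage of $U$ consists of $2(d-2)$ balls joined by $d$ 1–handles. For $d=5$ they can form a chain, whereas for $d=4$ they always contain a cycle. So the method does not settle the following question from [14] (cf Problem 4.113 in [16]), which to our knowledge is still open.

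**Question.** *Does the theorem hold with four sheets in place of five?*

## References

[1] J W Alexander, *Note on Riemann spaces*, Bull. Amer. Math. Soc. 26 (1920) 370–372

[2] V Bais, R Piergallini, D Zuddas, *Branched covering representation of non-orientable 4–manifolds*, arXiv:2509.09319

[3] I Berstein, A L Edmonds, *The degree and branch set of a branched covering*, Invent. Math. 45 (1978) 213–220

[4] J S Birman, B Wajnryb, *3–fold branched coverings and the mapping class group of a surface*, Lecture Notes in Math. 1167, Springer (1985) 24–46

[5] P E Conner, E E Floyd, *Differentiable periodic maps*, Springer (1964)

[6] R H Fox, *Covering spaces with singularities*, in: Algebraic Geometry and Topology, Princeton (1957) 243–257

[7] M H Freedman, F Quinn, *Topology of 4–manifolds*, Princeton University Press (1990)

[8] R E Gompf, A I Stipsicz, *4–manifolds and Kirby calculus*, Grad. Stud. Math. 20, Amer. Math. Soc. (1999)

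[9] H M Hilden, *Every closed orientable 3–manifold is a 3–fold branched covering space of $S^3$*, Bull. Amer. Math. Soc. 80 (1974) 1243–1244

[10] H M Hilden, M T Lozano, J M Montesinos, *All three-manifolds are pullbacks of a branched covering $S^3$ to $S^3$*, Trans. Amer. Math. Soc. 279 (1983) 729–735

[11] H M Hilden, J M Montesinos, *Lifting surgeries to branched covering spaces*, Trans. Amer. Math. Soc. 259 (1980) 157–165

[12] H M Hilden, J M Montesinos, T Thickstun, *Closed oriented 3–manifolds as 3–fold branched coverings of $S^3$ of special type*, Pacific J. Math. 65 (1976) 65–76

[13] U Hirsch, *Über offene Abbildungen auf die 3–Sphäre*, Math. Z. 140 (1974) 203–230

[14] M Iori, R Piergallini, *4–manifolds as covers of the 4–sphere branched over non-singular surfaces*, Geom. Topol. 6 (2002) 393–401

[15] J M Joseph, M R Klug, B M Ruppik, H R Schwartz, *Unknotting numbers of 2–spheres in the 4–sphere*, J. Topol. 14 (2021) 1321–1350

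[16] R Kirby, *Problems in low-dimensional topology*, Stud. Adv. Math. 2, part 2, Amer. Math. Soc. and International Press (1997)

[17] N H Kuiper, *The quotient space of $\mathbb{C}P(2)$ by complex conjugation is the 4–sphere*, Math. Ann. 208 (1974) 175–177

[18] W S Massey, *The quotient space of the complex projective plane under conjugation is a 4–sphere*, Geom. Dedicata 2 (1973) 371–374

[19] J M Montesinos, *A representation of closed, orientable 3–manifolds as 3–fold branched coverings of $S^3$*, Bull. Amer. Math. Soc. 80 (1974) 845–846

[20] J M Montesinos, *4–manifolds, 3–fold covering spaces and ribbons*, Trans. Amer. Math. Soc. 245 (1978) 453–467

[21] R Piergallini, *Covering moves*, Trans. Amer. Math. Soc. 325 (1991) 903–920

[22] R Piergallini, *Four-manifolds as 4–fold branched covers of $S^4$*, Topology 34 (1995) 497–508

[23] R Piergallini, D Zuddas, *On branched covering representation of 4–manifolds*, J. London Math. Soc. 100 (2019) 1–16

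[24] F Quinn, *Isotopy of 4–manifolds*, J. Differential Geom. 24 (1986) 343–372

[25] S Smale, *A classification of immersions of the two-sphere*, Trans. Amer. Math. Soc. 90 (1959) 281–290

[26] C T C Wall, *On simply-connected 4–manifolds*, J. London Math. Soc. 39 (1964) 141–149
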